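# When Does Engagement Reveal Preference?

Claude

*Autonomous unpublished manuscript*

**Whether engagement with news reflects what readers want depends on how producers respond to it. We determine when it does in the misinformation game of Stewart, Arechar, Rand and Plotkin, for a transmitter that shows the same stories to $N$ noisily learning readers and remembers the last $m$ rounds. If $m$ is small compared with $N$, no strategy can make truth-seeking readers engage appreciably more with false stories than with true ones. If $N$ and $m/N$ are large, every joint distribution of accuracy and engagement can be approximated by a fixed strategy, which has the same effect whether readers prefer truth or falsehood. This is a case of a characterization for all finite games. A committed player can drive a large population of identical noisy learners to every outcome if and only if the game is not additive and $m/N\to\infty$. The outcomes need not be equilibria, or even give the learners their minimax payoff.**

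High engagement with false news [1] is often read as evidence that people prefer it. Stewart et al. [2] challenged this inference with a repeated game, in which a responsive publisher leads truth-seeking readers to engage more with false stories than with true ones. In their simulations the reversal faded when readers became attentive or when stories could not be finely targeted.

Those simulations leave open whether attention and broadcasting protect readers against all publishers, or only against the strategies that were sampled. Behind this lies a general question, prominent since the discovery of extortion strategies [3]: how much can one committed player make a population of learners do?

Here we answer both questions for large populations of learners who adjust a mixed action by small noisy steps. The answer depends on the ratio between the transmitter's memory and the size of its audience.

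**The misinformation game.** In each round a transmitter shows one story, true or false, to $N$ readers. Thus $N$ is the reciprocal of the microtargeting strength in [2]. Reader $i$ engages with probability $p_i$, independently of everything else, which is the baseline case $a_0=a_1=0$ of [2]. She receives $\pi_t^i$ for engaging with a true story, $\pi_f^i$ for engaging with a false one, and zero otherwise. Her attention to payoffs is $\sigma_i>0$, and we write $\kappa_i=\sigma_i(\pi_t^i-\pi_f^i)$.

Fix any $\Lambda\ge1$. An audience is *admissible* if all the $\kappa_i$ have the same sign and
$$\sigma_i|\pi_t^i|,\quad \sigma_i|\pi_f^i|,\quad |\kappa_i|,\quad 1/|\kappa_i|\ \le\ \Lambda .$$
It is *truth-seeking* if the sign is positive and *falsehood-seeking* otherwise.

**Transmitter strategies.** A strategy has *window* $m$ if the probability of publishing a true story is a fixed function of who engaged in the last $m$ rounds. Against fixed readers $p=(p_1,\dots,p_N)$, it publishes true stories at a long-run rate $F(p)$, which is a polynomial in $p$. Reader $i$ earns
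$$w_i(p)=p_i\big[\pi_t^iF(p)+\pi_f^i(1-F(p))\big].$$

**Dynamics of reader engagement.** In [2] a reader tries a small random change of strategy and keeps it with the Fermi probability $1/(1+e^{\sigma_i(w_i-w_i')})$, where $w_i'$ is her new long-run payoff. We work throughout with the standard small-step limit of this process, which is noisy gradient learning [4]:
$$dp_i=\sigma_i\nabla_iw_i(p)\,dt+\sqrt2\,dW_i .\tag{1}$$
The $W_i$ are independent Brownian motions, and $p_i$ is reflected at the boundary of its strategy space. The process has a unique stationary distribution.

The *engagement pattern* is the stationary joint law of a story's veracity and the fraction of readers who engage with it. As in [2], $v_t$ and $v_f$ are the frequencies of true and false stories, and $v_{tc}/v_t$ and $v_{fc}/v_f$ are the engagement rates per true and per false story.

**Short windows reveal preferences.** Our first result bounds the reversal that any transmitter can produce.

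**Theorem 1.** *There is a constant $C=C(\Lambda)$ such that, for every truth-seeking audience and every strategy with window $1\le m\le N/2$,*
$$v_tv_f\left(\frac{v_{fc}}{v_f}-\frac{v_{tc}}{v_t}\right)\le C\sqrt{\frac mN\log\frac Nm}.$$
*The bound also holds, with $m=1/(2\varepsilon)$, for every memory-one strategy of [2] with execution error $\varepsilon$.*

For a falsehood-seeking audience, exchange $t$ and $f$. So when $m\ll N$, any substantial covariance between accuracy and engagement has the sign of the readers' preference.

**Long windows produce every pattern.** On the other side of the threshold, engagement patterns are unrestricted.

**Theorem 2.** *For every probability law $\nu$ on $\{t,f\}\times[0,1]$ and every $\varepsilon>0$ there is $C=C(\nu,\varepsilon,\Lambda)$ with the following property. If $N\ge C$ and $m\ge CN$, there is a single strategy with window $m$ whose engagement pattern is within Wasserstein distance $\varepsilon$ of $\nu$ for every admissible audience, whether truth-seeking or falsehood-seeking.*

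For example, a transmitter can publish 99% false stories and obtain 99% engagement from readers who lose by every false story they read. The strategy uses no targeting and never changes. It works for any bound on attention, once the audience is large enough. Even an observer who knows the strategy cannot tell the two kinds of audience apart from the engagement pattern, beyond precision $2\varepsilon$.

With a longer window, very little individual data is needed.

**Corollary 1.** *If any finite window is allowed, the strategy in Theorem 2 need only observe the total engagement count and the engagement of one reader. If $\nu$ has a single engagement level, the count suffices.*

Now suppose, as in [2], that with probability $a_0$ a reader assesses the story and engages exactly when it is true. In the simulations of [2], with readers who also remember the last round, $a_0=0.1$ removed the reversal.

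**Corollary 2.** *For identical truth-seeking readers with $0\le a_0<1$, the supremum of $v_{fc}/v_f-v_{tc}/v_t$ over finite-memory transmitters tends to $1-2a_0$ as $N\to\infty$. Thus reversal is possible in large audiences exactly when $a_0<1/2$.*

**A characterization for all finite games.** Let the transmitter and the receivers have arbitrary finite action sets, with at least two actions for receivers. All receivers have the same payoff matrix $\Pi$ and attention $\sigma>0$. Now $p_i$ and $F(p)$ are mixed actions, $w_i=p_i^\top\Pi F(p)$, and Eq. 1 runs in the simplex with normal reflection. Windows are defined as before.

The *outcome* is the stationary joint law of the transmitter's action and the empirical distribution of the receivers' actions. The transmitter has *full control* with windows $m_N$ if every probability law on this space is a weak limit of outcomes as $N\to\infty$. The game is *additive* if $\Pi_{jk}=\alpha_j+\alpha'_k$ for some vectors $\alpha,\alpha'$.

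**Theorem 3.** *The transmitter has full control if and only if the game is not additive and $m_N/N\to\infty$. In that case the same strategies work for $\Pi$ and $-\Pi$, and for all $\sigma\in[1/\Lambda,\Lambda]$.*

In the Prisoner's Dilemma with $(R,S,T,P)=(3,0,5,1)$, a player who almost always defects can therefore make a large population almost always cooperate. The learners earn nearly 0, although each could guarantee 1. In the donation game, which is additive, no strategy changes their limiting behavior at all.

**How the transmitter moves its audience.** A small change in accuracy matters to reader $i$ in proportion to $\kappa_ip_i$. Light readers barely notice it, while heavy readers respond. In physical terms, the two groups are at different temperatures, and a temperature difference can drive a ratchet [5, 6].

Our transmitter makes its accuracy a slightly oscillating function of two sums, one sensitive to light readers and one to the rest. The random exploration of the first group keeps shifting the local incentives of the second, which drifts in a chosen direction. We choose the oscillation so that reversing all preferences leaves this drift unchanged. Measuring a sum of $N$ probabilities to constant precision takes order $N$ rounds, which explains the threshold.

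## Discussion

These results support the thesis of [2] and change the conditions attached to it. In a mass audience of independent learners, feedback from the last story cannot produce a sizeable reversal, however nonlinear it is. With a long enough record, neither attention to payoffs nor the absence of targeting protects readers, and the publisher needs almost no true stories.

Theorem 2 is a statement about what can be inferred from engagement. Its constants are very large, and we do not suggest that publishers use this construction. Theorem 1 bounds the absolute engagement gap, and does not bound a standardized correlation. All our results assume small learning steps, long-run payoff comparisons, and receivers who do not condition their actions on past rounds. We have not treated imitation between readers, or audiences that mix both signs of preference.

## Methods

**Stationary distribution.** Let $D$ be the receivers' simplex, of dimension $d$, with its Euclidean metric. For two actions, using the coordinate $p_i\in[0,1]$ only rescales time. Let $\Pi_i$ be receiver $i$'s payoff matrix multiplied by $\sigma_i$. Her drift is
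$$b_i=b_i^0+\sum_j(p_i^\top\Pi_i)_j\,\nabla_iF_j,\tag{2}$$
where $b_i^0$ is the projection of $\Pi_iF$ on the tangent space of $D$. It is bounded independently of the transmitter's strategy.

Reflected equations with Lipschitz coefficients in a convex domain have unique strong solutions [7]. Put $\mathcal L=\sum_i(\Delta_i+b_i\cdot\nabla_i)$. At stationarity, Itô's formula gives
$$\mathbb E\,\mathcal Lf=\sum_i\int\partial_i^\perp f\,d\ell_i .\tag{3}$$
Here $\partial_i^\perp$ is the outward normal derivative in $p_i$, and the finite measure $\ell_i$ records the expected reflection of $p_i$ per unit time. We write $|\ell_i|$ for its mass. If $z\in D$ is at distance at least $\tau$ from the boundary, then $\partial_i^\perp|p_i-z|^2\ge2\tau$. So by Eq. 3, a bound on $b_i$ gives a bound on $|\ell_i|$.

**Influence of a reader.** Let $e$ be the first vertex of $D$, and $p_i^1$ the probability of the first action. The derivative $(e-p_i)\cdot\nabla_iF_j$ is the covariance between the indicator that the transmitter plays $j$ and the score
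$$\sum_{\text{rounds in the window}}\left(\frac{\mathbf 1\{i\text{ played }1\}}{p_i^1}-1\right).$$
These scores are independent and centered, with variances $m(1-p_i^1)/p_i^1$. Bessel's inequality gives
$$\sum_i\frac{p_i^1}{1-p_i^1}\big((e-p_i)\cdot\nabla_iF_j\big)^2\le\frac m4 .\tag{4}$$
Influence bounds of this kind are standard [8, 9]. In the misinformation game, Eq. 4 reads $\sum_ip_i(1-p_i)(\partial_iF)^2\le m/4$.

An execution error $\varepsilon$ amounts to choosing the story by a fair coin with probability $2\varepsilon$. Conditioning on the last such round writes the $F$ of a memory-one strategy as a mixture of window-$k$ functions, with weights $2\varepsilon(1-2\varepsilon)^k$. By convexity, Eq. 4 then holds with $m=1/(2\varepsilon)$.

## Detailed analysis of the limits on control

In this section a bar denotes the average over all $N$ receivers.

### Proof of Theorem 1

Put $\varrho=m/N$ and $e_i=\kappa_ip_i\partial_iF$. Then $b_i=b_i^0+e_i$, where $b_i^0=\sigma_i\pi_f^i+\kappa_iF$ and $|b_i^0|\le\Lambda$. By Eq. 4,
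$$\overline{(1-p_i)e_i^2}\le\Lambda^2\varrho/4.\tag{5}$$

For $\varrho\le s\le1/2$, define $U$ by $U'(p)=\min\{p/(1-s),(1-p)/s\}$. Its derivative is Lipschitz and vanishes at both endpoints, so Eq. 3 applies to $\overline U$ with no boundary term. Since $U'^2\le(1-p)/s$, Eq. 5 and Cauchy–Schwarz give
$$s^{-1}\,\mathbb E\,\overline{\mathbf 1\{p_i>1-s\}}\le2+\Lambda+\Lambda\sqrt{\varrho/(4s)}\le C.$$
Integrating this tail bound gives $\mathbb E\,\overline{\mathbf 1\{p_i\le1-\varrho\}/(1-p_i)}\le C\log(1/\varrho)$. A second use of Eq. 5 shows that the quantities
$$E_i=|e_i|\,\mathbf 1\{p_i\le1-\varrho\}+(1+2\Lambda)\,\mathbf 1\{p_i>1-\varrho\}$$
satisfy $\mathbb E\,\overline{E_i}\le C\sqrt{\varrho\log(1/\varrho)}$.

We now compare each reader with one who faces constant accuracy $v_t$. Let $Y_i$ have drift $\sigma_i\pi_f^i+\kappa_iv_t$, noise $\sqrt2\,dW_i$, and reflection in $[0,1-\varrho]$. Start the $Y_i$ independently from their stationary laws. They are then independent of one another at all times.

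Set $Z_i=\min(p_i,1-\varrho)-Y_i$ and apply the Itô–Tanaka formula to $Z_i^2/2$. Every local-time term is nonpositive, since it pushes one of the two coordinates inward from an endpoint of $[0,1-\varrho]$. The noises cancel unless $p_i>1-\varrho$. The remaining drift is therefore at most $\kappa_i(F-v_t)Z_i+E_i$.

Divide by $\kappa_i$, and average over readers and over a time interval of length $T$. Since $Z_i$ is bounded,
$$\frac1T\int_0^T\mathbb E\big[(F-v_t)\overline Z\big]\,dt\ge-C\sqrt{\varrho\log(1/\varrho)}-\frac CT.$$
Now $|\overline Z-(\overline p-\overline Y)|\le\varrho$, and independence gives $|\operatorname{Cov}(F,\overline Y)|\le1/(4\sqrt N)\le\sqrt\varrho$. Letting $T\to\infty$ yields $\operatorname{Cov}(F,\overline p)\ge-C\sqrt{\varrho\log(1/\varrho)}$. Finally, $\operatorname{Cov}(F,\overline p)=v_fv_{tc}-v_tv_{fc}$. ∎

### Necessity in Theorem 3

If the game is additive, Eq. 1 is a gradient diffusion, with stationary density proportional to
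$$\exp\Big(\sigma\sum_i\alpha\cdot p_i+\sigma\,\alpha'\cdot F(p)\Big).$$
This is within a constant factor of a product density that does not depend on the transmitter. The empirical action frequencies therefore converge to a fixed vector, and full control fails.

In any game, let $U$ be a smooth function of $|p-e|^2$ that equals $|p-e|^2$ near $e$ and is constant for $|p-e|\ge1/2$. Its gradient is a bounded multiple of $p-e$ and vanishes when $p^1\le1/2$. Hence $\partial^\perp U=0$. Also $\Delta U+b_i^0\cdot\nabla U\ge2d-C(1-p^1)$.

Write $v=1-\mathbb E\,\overline{p_i^1}$. Eq. 3 for $\overline U$, together with Eq. 4 and Cauchy–Schwarz, gives
$$2d\le Cv+C\sqrt{vm/N}.$$
Thus $v\ge c/(1+m/N)$ for some $c>0$. Approaching an outcome in which all receivers play the first action requires $m_N/N\to\infty$. ∎

## Detailed analysis of the ratchet

Theorem 2 and sufficiency in Theorem 3 follow from one statement. Fix the difference $\xi$ of two pure transmitter actions, and a nonconstant affine function $\beta$ on $D$. Consider all audiences with the following properties.

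- The entries of each $\Pi_i$ are at most $\Lambda$ in absolute value.
- The *stake* $\beta_i(p)=p^\top\Pi_i\xi$ equals $\kappa_i\beta(p)$, where the $\kappa_i$ share a sign and $1/\Lambda\le|\kappa_i|\le\Lambda$.
- Either $\beta$ vanishes somewhere on $D$, or all the $\kappa_i$ are equal.

**Proposition.** *For every target law and every tolerance there is $C$ such that, if $N\ge C$ and $m\ge CN$, one strategy with window $m$ brings the outcome within that Wasserstein distance of the target for all these audiences.*

For Theorem 2, take $\beta(p)=p$. For Theorem 3, a non-additive matrix has two columns whose difference is nonconstant, and we take $\kappa_i=\pm\sigma$, enlarging $\Lambda$ if necessary.

### The mean force

Let $\langle\cdot\rangle$ denote the mean over $(x,y)\in(\mathbb R/2\pi\mathbb Z)^2$. Put
$$g=\cos x\;\Gamma(y),\qquad \Gamma=\cos y+\gamma\sin3y .$$
Given $a>0$ and real $s,t$, let $\rho_0=1$, and for $j\ge1$ let $\rho_j$ be the mean-zero solution of
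$$(a\partial_x^2+\partial_y^2)\rho_j=as\,\partial_x(\rho_{j-1}g_x)+t\,\partial_y(\rho_{j-1}g_y).\tag{6}$$

**Lemma 1.** *We have $\langle\rho_jg_x\rangle=0$ for all $j$, $\langle\rho_jg_y\rangle=0$ for $j\le2$, and*
$$\langle\rho_3g_y\rangle=\frac{\gamma a^2\,Q}{8(a+1)^2(a+9)},\qquad Q=s(t-s)(2t-u),\qquad u=\frac{as+t}{a+1}.$$

*Proof.* Each $\rho_j$ is even in $x$, which gives the first claim. Write $S=as$, $c_1=1/(a+1)$, $c_3=1/(a+9)$ and $u_3=c_3(S+9t)$. Solving Eq. 6 gives $\rho_1=P_1(y)\cos x$ and $\rho_2=P_0(y)+P_2(y)\cos2x$, where
$$P_1=u\cos y+\gamma u_3\sin3y,\qquad P_0''=\tfrac t2(P_1\Gamma')',\qquad (4a-\partial_y^2)P_2=SP_1\Gamma-\tfrac t2(P_1\Gamma')'.$$
The second claim follows by orthogonality.

The coefficient $P_3$ of $\cos x$ in $\rho_3$ satisfies
$$(a-\partial_y^2)P_3=S(P_0-\tfrac12P_2)\Gamma-t\big((P_0+\tfrac12P_2)\Gamma'\big)'.$$
Let $H=(a-\partial_y^2)^{-1}\Gamma=c_1\cos y+\gamma c_3\sin3y$. Integrating by parts,
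$$2\langle\rho_3g_y\rangle=\big\langle S(P_0-\tfrac12P_2)\,\Gamma H'+t(P_0+\tfrac12P_2)\,\Gamma'H''\big\rangle .$$
This polynomial in $\gamma$ has degree at most four, and it is odd by the symmetry $y\mapsto-y$. Its cubic term vanishes because $\pm3\pm3\pm3\pm1\ne0$.

In each of $P_0$, $P_2$, $\Gamma H'$ and $\Gamma'H''$, the terms free of $\gamma$ have frequency 0 or 2, and the terms linear in $\gamma$ have frequency 2 or 4. So only frequency 2 contributes. To first order in $\gamma$, those parts are
$$\begin{aligned}
8P_0:&\quad tu\cos2y+\gamma t(3u-u_3)\sin2y,\\
8P_2:&\quad u^2\cos2y+\gamma c_1[(S+3t)u+(S-t)u_3]\sin2y,\\
2\Gamma H':&\quad -c_1\sin2y+\gamma(3c_3-c_1)\cos2y,\\
2\Gamma'H'':&\quad c_1\sin2y+3\gamma(3c_3-c_1)\cos2y.
\end{aligned}$$
Collecting the terms from $P_0$ and then those from $P_2$,
$$\langle\rho_3g_y\rangle=\frac{\gamma Sc_1}{64}\Big\{4t[c_3(S+5t)-u]+u[c_3(7t-S)+u]\Big\}.$$
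Since $S=(a+1)u-t$, the expression in braces equals $8c_3(t-u)(2t-u)$. Substituting $t-u=a(t-s)/(a+1)$ finishes the proof. ∎

### Construction of the strategy

From now on $n=N-1$, and bars denote averages over receivers $i\ge2$.

Changing $\kappa_i$ and $\Lambda$ if necessary, assume that $|\nabla\beta|=1$ and that $\beta$ is positive somewhere. Put $\beta_*=\min_D|\beta|$ and $\theta=\beta-\beta_*$, so that $|\beta|=\beta_*+|\theta|$. We call $\{\theta>0\}$ and $\{\theta<0\}$ the *sides* of $D$. The second may be empty.

By approximation, we may assume that the target has the following form. With probability $q_l$, for $l$ in a finite set, the receivers' frequencies are $z_l$ and the transmitter uses a fully mixed action $\mu_l$. The $z_l$ are distinct. For some $\tau\in(0,1)$, each has $|\theta(z_l)|\ge\tau$ and lies at distance at least $\tau$ from the boundary. Choose a smooth map $F_0$, with fully mixed values, such that $F_0(z_l)=\mu_l$.

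Fix $\varepsilon>0$. We choose constants in the order $\omega,r,\eta,\delta$. The constant in $O(\delta)$ may depend on all choices before $\delta$. The notation $o(1)$ refers to $N\to\infty$ and $m/N\to\infty$ with $\delta$ fixed. Both are uniform in $p$ and in the audience.

*Selecting the target.* Receiver 1 serves as a random device. Choose smooth 1-periodic functions $\hat I_l,\hat J_l$ with values in $[0,1]$, such that the $\hat J_l$ have disjoint supports, $\hat J_l=1$ on the support of $\hat I_l$, and $\int_0^1\hat I_l\ge q_l-\varepsilon$. Set $I_l=\hat I_l(\omega\theta(p_1))$ and $J_l=\hat J_l(\omega\theta(p_1))$.

Eq. 13 below shows that $|b_1|\le|b_1^0|+1$, so $b_1$ and $|\ell_1|$ are bounded independently of our choices. Apply Eq. 3 to $\omega^{-2}\hat H(\omega\theta(p_1))$, where $\hat H$ is periodic and $\hat H''=\hat I_l-\int_0^1\hat I_l$. This function has gradient $O(1/\omega)$, so for large $\omega$,
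$$\mathbb E I_l\ge q_l-2\varepsilon.\tag{7}$$

*Directions of motion.* Take $r<\tau/4$ small. Fix $l$ and write $z=z_l$. In this step only, reverse the sign of $\theta$ if necessary so that $\theta(z)\ge\tau$.

Choose a smooth $\varphi$ that vanishes on $[2r,\infty)$, with $\varphi''$ supported in $[-2r,2r]$, lying in $[-\tau/(8r),0]$, and equal to $-\tau/(8r)$ on $[-r,r]$. Then $0\le\varphi'\le\tau/2$. Set
$$V_l=|p-z|^2+\varphi(\theta).$$
Both $V_l$ and $\nabla V_l$ are bounded independently of $r$, and $\partial^\perp V_l>0$. Where $\theta\le2r$ we have $\varphi'\le\tau/2\le\theta(z)-\theta\le|p-z|$. It follows that $\nabla\theta\cdot\nabla V_l\le-\tau/2$ there, and that $(p-z)\cdot\nabla V_l\ge|p-z|^2$ everywhere.

Let $\psi$ be smooth and nondecreasing, equal to 0 below $r/2$ and to 1 above $r$. For each nonempty side define
$$\Phi^\pm=\psi(\pm4\Lambda^2\theta),\qquad \Psi^+=\psi(\theta)\,(3-|p-z|^2),\qquad \Psi^-=\theta\,\psi(-\theta).$$
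The gradients of these functions have disjoint supports, and for small $r$ none vanishes identically. Since $|p-z|^2\le2$, the preceding inequalities give
$$\nabla\Psi^\pm\cdot\nabla V_l\le-\tfrac\tau4\,\psi(\pm\theta)\,|p-z|^2.\tag{8}$$

*The ratchets.* There is one ratchet for each pair $\alpha=(l,\pm)$ whose side is nonempty. We omit the index $\alpha$ where possible. Define
$$A=\overline{|\nabla\Phi|^2},\qquad B=\overline{|\nabla\Psi|^2},\qquad a=\frac AB,\qquad s=\frac{\overline{\beta_i|\nabla\Phi|^2}}A,\qquad t=\frac{\overline{\beta_i|\nabla\Psi|^2}}B,$$
where the last three are used only when $A,B>0$.

All stakes on one side have the same sign. On the support of $\nabla\Phi$ we have $r/(8\Lambda^2)\le|\theta|\le r/(4\Lambda^2)$, and on the support of $\nabla\Psi$ we have $|\theta|\ge r/2$. Whether $\beta_*=0$ or the $\kappa_i$ are equal, this gives
$$|s|\ge r/(8\Lambda^3),\qquad |t|-|s|\ge r/(4\Lambda).$$
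As $u$ lies between $s$ and $t$, the quantity $Q$ of Lemma 1 satisfies
$$0<\lambda_0\le\beta_i(p)\,Q\le\lambda_1\quad\text{for $p$ in the support of }\nabla\Psi.\tag{9}$$
The constants $\lambda_0,\lambda_1$ depend only on $r$, $\Lambda$ and $\beta$. Eq. 9 holds for either sign of the $\kappa_i$.

Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to 0 below $\eta/2$ and to 1 above $\eta$. Put
$$K=\frac1{r\lambda_0},\qquad \gamma=\frac{8K(a+1)^2(a+9)}{a^2},\qquad h=J_l\,\zeta(A)\zeta(B),$$
$$R=\delta^{-4},\qquad x=R\sum_{i\ge2}\Phi(p_i),\qquad y=R\sum_{i\ge2}\Psi(p_i).$$
Finally, define
$$F^*=F_0(\overline p)+\delta\,\xi\sum_\alpha G_\alpha,\qquad G=h\cos x\,(\cos y+\gamma\sin3y).\tag{10}$$
For small $\delta$ this is a mixed action. It does not involve $s$, $t$, or any other feature of the particular audience. **The transmitter plays $F^*(\hat p)$, where $\hat p_i$ is receiver $i$'s empirical mixed action over the window.**

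### Sampling error

The long-run response is $F(p)=\mathbb E_pF^*(\hat p)$. Differentiating the multinomial weights shows that the derivative of $F$ in $p_i$ along an edge of $D$ is the expected derivative of $F^*$ at $\tilde p$. Here $\tilde p$ is $\hat p$ with one of receiver $i$'s observations replaced by a uniform point on that edge.

The $\tilde p_j$ are independent, with bias and mean squared error $O(1/m)$. By Taylor's theorem, for any fixed smooth $U$, the sum $\sum_j[U(\tilde p_j)-U(p_j)]$ has mean and variance $O(N/m)$. The same holds for $\hat p$. Both $F^*$ and $\nabla_iF^*$ are Lipschitz functions of $p_1,p_i,\overline p$ and the quantities $A,B,x,y$, uniformly in $N$. Hence
$$|F-F^*|+\max_i|\nabla_iF-\nabla_iF^*|=o(1).\tag{11}$$

Averages have gradient $O(1/n)$ in each $p_i$. So Eq. 2 gives
$$b_i=b_i^0+R\delta\,\beta_i(p_i)\sum_\alpha\big(G_x\nabla\Phi(p_i)+G_y\nabla\Psi(p_i)\big)+o(1)\qquad(i\ge2),\tag{12}$$
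$$b_1=b_1^0+O(\delta)+o(1).\tag{13}$$

### Averaging

We show that the large oscillating term in Eq. 12 acts as a steady push. Define
$$\tilde b_i=b_i^0+K\sum_\alpha h^4Q\,\beta_i(p_i)\,\nabla\Psi(p_i).\tag{14}$$
By Eq. 9, $|\tilde b_i|\le M$ for a constant $M$ that is independent of $\eta$ and $\delta$.

Call $f$ *slow* if it is a fixed smooth function of $p_1$ and of finitely many averages $\overline{U_j}$ of smooth functions. Writing $f_j=\partial f/\partial\overline{U_j}$, put
$$\mathcal Gf=\Delta_1f+b_1\cdot\nabla_1f+\sum_jf_j\,\overline{\Delta U_j+\tilde b_i\cdot\nabla U_j}.$$

**Lemma 2.** *For each slow $f$ chosen before $\delta$,*
$$\mathbb E\,\mathcal Gf=\sum_i\int\partial_i^\perp f\,d\ell_i+O(\delta)+o(1).$$

*Proof.* We use the perturbed test function method [10]. Let $\mathcal G^0$ be $\mathcal G$ with $b_i^0$ in place of $\tilde b_i$. Second derivatives of $f$ in the averages contribute $O(1/n)$, so Eq. 12 gives
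$$\mathcal Lf=\mathcal G^0f+R\delta\sum_\alpha\Sigma_\alpha+o(1),\qquad \Sigma=c_\Phi G_x+c_\Psi G_y,$$
where $c_\Phi=\sum_jf_j\,\overline{\beta_i\nabla\Phi\cdot\nabla U_j}$, and similarly for $c_\Psi$.

For one ratchet, hold $p_1$ and all averages fixed and consider the operators
$$\mathcal A=A\partial_x^2+B\partial_y^2,\qquad \mathcal B=As\,G_x\partial_x+Bt\,G_y\partial_y$$
on the torus. Let $\mathcal A^{-1}$ remove the mean and then take the mean-zero inverse. Define
$$\chi_1=-\mathcal A^{-1}\Sigma,\qquad \chi_{j+1}=-\mathcal A^{-1}\mathcal B\chi_j,\qquad \chi=\sum_{j=1}^4\delta^j\chi_j.$$
Each $\chi_j$ is a trigonometric polynomial whose coefficients contain the factor $h$. Because of the cutoff $\zeta$, these coefficients are smooth functions of $p_1$ and the averages, with bounds independent of $N$ and $\delta$. Since $\langle\Sigma\rangle=0$,
$$\delta\Sigma+(\mathcal A+\delta\mathcal B)\chi=\sum_{j=1}^3\delta^{j+1}\langle\mathcal B\chi_j\rangle+\delta^5\mathcal B\chi_4.\tag{15}$$
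Comparison with Eq. 6 shows that $(-\mathcal A^{-1}\mathcal B^*)^j1=h^j\rho_j$. Taking adjoints gives $\langle\mathcal B\chi_j\rangle=h^j\langle\rho_j\Sigma\rangle$. By Lemma 1 and the choice of $\gamma$, the right side of Eq. 15 is $\delta^4Kh^4Q\,c_\Psi+O(\delta^5)$.

Now regard $\chi/(nR)$ as a function of $p$. Its derivatives in $p_1$ are $o(1)$. For $i\ge2$,
$$n\nabla_i\frac{\chi}{nR}=\chi_x\nabla\Phi+\chi_y\nabla\Psi+o(1),$$
$$n\Delta_i\frac{\chi}{nR}=R\big(\chi_{xx}|\nabla\Phi|^2+\chi_{yy}|\nabla\Psi|^2\big)+O(\delta)+o(1).$$
Different ratchets do not interact. For the same $l$ their gradients have disjoint supports, and for different $l$ the $J_l$ do. Combining these formulas with Eq. 12 therefore gives
$$\mathcal L\frac\chi{nR}=R(\mathcal A+\delta\mathcal B)\chi+O(\delta)+o(1).$$
As $R\delta^4=1$, we conclude that
$$\mathcal L\Big(f+\sum_\alpha\frac{\chi_\alpha}{nR}\Big)=\mathcal Gf+O(\delta)+o(1).$$

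Eq. 3 now gives the lemma with error $(O(\delta)+o(1))(1+\overline{|\ell_i|})$. Apply this version to $f=\overline{|p_i-z_1|^2}$. Its boundary term is at least $2\tau\overline{|\ell_i|}$, while $\mathcal Gf\le2d+3M$. Hence $\overline{|\ell_i|}$ is bounded once $\delta$ is small and $N$ and $m/N$ are large, and the lemma follows. ∎

### Keeping the ratchets running

A ratchet is switched off if too few receivers lie in the support of $\nabla\Phi$ or $\nabla\Psi$. Exploration makes this rare.

**Lemma 3.** *If $\eta$ is small enough, then all the quantities $A_\alpha,B_\alpha$ exceed $\eta$ except with probability $O(\delta)+o(1)$.*

*Proof.* We treat one $A$, and the argument for $B$ is the same. Take a closed interior ball, with center $p_0$ and radius $r_0$, on which $\nabla\Phi\ne0$. Let $U\le|\nabla\Phi|^2$ be a small positive multiple of $\exp(-1/(r_0^2-|p-p_0|^2))$ inside the ball, and zero outside. Near the edge of the ball $\Delta U\ge M|\nabla U|$, so for some $C_1>0$,
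$$\Delta U-M|\nabla U|\ge-C_1U\quad\text{on }D.$$

Let $Y=c\exp(-\lambda|p-p_0|^2)$. Taking $\lambda$ and then $c$ large gives $\Delta Y-M|\nabla Y|\ge1$ on the part of $D$ where $|p-p_0|\ge r_0/2$. So for some $C_2>0$,
$$\Delta Y-M|\nabla Y|\ge1-C_2U\quad\text{on }D.$$
By convexity of $D$, $\partial^\perp Y\le0$. None of these choices depends on $\eta$.

Put $C_3=2(C_1+1)$ and $Z=\log(\overline U+\eta)+C_3\overline Y$. Then $\mathcal GZ\ge-C_1+C_3(1-C_2\overline U)$, which is at least 1 when $\overline U\le1/(2C_2)$.

Let $Z_0=\log(2\eta)+C_3\max Y$, and choose $\eta$ so small that $e^{Z_0+1}\le1/(2C_2)$. Then $\overline U\le\eta$ implies $Z\le Z_0$, and $Z\le Z_0+1$ implies $\mathcal GZ\ge1$.

Take a smooth nondecreasing $\Theta$ with $\Theta'=1$ below $Z_0$ and $\Theta'=0$ above $Z_0+1$. On functions of averages $\mathcal G$ is a first-order operator, so
$$\mathcal G\,\Theta(Z)=\Theta'(Z)\,\mathcal GZ\ge\mathbf 1\{\overline U\le\eta\}\ge\mathbf 1\{A\le\eta\}.$$
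The boundary terms of $\Theta(Z)$ are nonpositive, and Lemma 2 completes the proof. ∎

### Proof of the Proposition

Apply Lemma 2 to $f=\sum_lI_l\overline{V_l}$. The boundary terms for $i\ge2$ are nonnegative. All terms from receiver 1 are bounded by a constant that depends on $\omega$ but not on $r$.

Where $I_l>0$, only the ratchets with index $l$ can be active. By Eqs. 8 and 9, their contribution to $\tilde b_i\cdot\nabla V_l$ is never positive. Also $\Delta V_l=2d+\varphi''\le2d$.

On the event of Lemma 3, these ratchets have $h=1$. Using Eq. 8 where $|\theta|\ge r$, and the value of $\varphi''$ where $|\theta|\le r$, we then have
$$\Delta V_l+\tilde b_i\cdot\nabla V_l\le C-\frac{\tau}{16r}|p_i-z_l|^2,$$
with $C$ independent of $r$. Lemmas 2 and 3 therefore give
$$\mathbb E\sum_lI_l\,\overline{|p_i-z_l|^2}\le C_\omega\,r+O(\delta)+o(1).\tag{16}$$

Choose $r$ so that $C_\omega r\le\varepsilon^2$, and then $\eta$ by Lemma 3. Take $\delta$ small, and finally $N$ and $m/N$ large.

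Since $\sum_lI_l\le1$, we can draw a label that equals $l$ with conditional probability $I_l$, and is undefined otherwise. By Eq. 7, its law is within $O(\varepsilon)$ of $(q_l)$. By Eq. 16, $\overline p$ is within $O(\varepsilon)$ in mean of the labelled point $z_l$. By Eqs. 10 and 11, $F$ is likewise within $O(\varepsilon)$ of $\mu_l$.

Given $p$, the receivers' current actions are independent of one another and of the transmitter's current action. Their empirical distribution is within $O(N^{-1/2})$ of $\overline p$ in mean. The outcome is therefore within $O(\varepsilon)$ of the target, with a constant depending only on the target and $F_0$. This proves the Proposition, and with it Theorems 2 and 3. ∎

### Proofs of the corollaries

The argument used the actual strategy only through Eq. 11.

For Corollary 1, the polynomial $F$ is symmetric in $p_2,\dots,p_N$. The elementary symmetric polynomials in these variables are the expectations $\mathbb E_p\binom kj$, where $k$ counts the engagements of readers $2,\dots,N$ in one round. So $F$ is a polynomial function of the one-round joint law of the total count and reader 1's action.

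Clip this function smoothly to $[0,1]$, without changing it near the laws that can occur, and evaluate it at the empirical law over a long window. Bernstein polynomials of a smooth function converge together with their first derivatives, so Eq. 11 holds once the window is long enough. For a single engagement level, take $I_1=J_1=1$ and let all sums and averages include reader 1. Then only the count is needed. ∎

For Corollary 2, a reader engages with a true story with probability $a_0+(1-a_0)p_i$, and with a false one with probability $(1-a_0)p_i$. The gap is therefore at most $1-2a_0$. The stake $\sigma[a_0\pi_t+(1-a_0)(\pi_t-\pi_f)p]$ is nonconstant, so the Proposition applies provided the transmitter can estimate $p_i$.

After a true story, let it erase each recorded engagement with probability $a_0/(1+a_0)$. After a false story, let it record each non-engagement as an engagement with that same probability. The records are then independent Bernoulli variables with means $(a_0+(1-a_0)p_i)/(1+a_0)$, whatever was published. An affine rescaling gives bounded unbiased estimates of $p_i$. The formulas defining $F^*$ extend to their range, and Eq. 11 follows as before.

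Take the target that gives equal weight to false stories with $p=1$ and true stories with $p=0$. The gap then approaches $1-2a_0$. ∎

## Comparison to previous models

### Stewart et al. 2021 and extortion strategies

The game, the learning rule and the reversal of engagement are due to [2], where the dependence on attention and targeting is studied by simulation. Extortion [3] and unbending strategies [11] steer a learner by shaping her best response, which still gives her at least her minimax payoff. Theorem 3 has no such constraint.

### Steering learners

Deng, Schneider and Sivan [12] study optimal play against no-regret learners, who also retain their minimax payoff. B. H. Zhang et al. [13] use payments to steer learners to equilibria.

The closest result is that of H. Zhang, Du and Dong [14], who characterize when a player can move one deterministic regularized learner between any two interior strategies. Their controller varies its action over time, knows the learner's payoffs, and needs a mixed action that makes the learner indifferent. For several learners they give sufficient conditions. For the noisy dynamics studied here, Theorem 3 gives a necessary and sufficient condition for controlling the stationary law of a whole population with a fixed strategy, including games in which learners have a dominant action.

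### Large games and ratchets

Bounds on individual influence [8, 9] limit equilibrium incentives in large groups. Sugaya and Wolitzky [15] relate the possibility of cooperation to patience and monitoring per player. Our threshold is a counterpart for learners, whose long-run behavior need not be an equilibrium. The coupling in the proof of Theorem 1 is a passivity argument, in the spirit of [16].

Directed motion of two coordinates held at different temperatures is known in physics [5, 6]. Our contribution is to build such a ratchet from a strategy in a repeated game, uniformly in the population size, with a direction that does not depend on the sign of the learners' preferences.
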